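\documentclass[aps,pre,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Id}{\mathbb{I}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\cK}{\mathcal{K}}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Matrix logistic map: convergence of the level density and the exact onset of chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
Pawela and \.Zyczkowski introduced the matrix logistic map
$H'=BH(\Id-H)B^\dagger$ and described its asymptotic level density for scalar
$B$, when the eigenvalues evolve independently. We treat an arbitrary matrix $B$
of any order $N$. If $A=BB^\dagger$ satisfies $\|A\|\le3$, every trajectory with
$0<H_0<\Id$ converges to the same matrix, so the limiting level density does not
depend on the initial ensemble. If moreover $A>\Id$, we obtain an explicit rate
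independent of $N$. The value $3$ is optimal, and for every $N\ge2$ it is also
the exact threshold of topological chaos, which for the scalar map sets in only
at $3.569\ldots$. More precisely, for $3\le a\le4$ the largest topological
entropy attainable with $\|A\|\le a$ lies between $c_1N(a-3)$ and
$c_2N^2(a-3)$, with universal positive constants. The proofs use a matrix
divergence which decreases along the dynamics and a reduction of the $2\times2$
map to the Michelson equation.
\end{abstract}

\maketitle

{\bf The logistic map loses its stable fixed point at the parameter $3$ and
becomes chaotic only after a cascade of period doublings. We show that this gap
closes when the variable and the parameter are matrices. Up to norm $3$ no
coupling can prevent the spectrum from relaxing. Immediately above this value,
two weakly coupled vertices suffice to produce chaotic trajectories.}

\section{Introduction}

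The {\sl logistic map}, $f_a(x)=ax(1-x)$, is the standard example of a
transition to chaos through period doubling \cite{May}. Versions with a matrix
variable and a scalar parameter were studied by Navickas et al.\ \cite{Nav}, and
Pal \cite{Pal} described the Julia sets of scalar polynomials acting on matrices
of order two.

Pawela and \.Zyczkowski \cite{PZ} also replaced the parameter by a matrix. Their
{\sl matrix logistic map} is
\begin{equation}
H_{t+1}=f_B(H_t):=BH_t(\Id-H_t)B^\dagger,\qquad A=BB^\dagger\le4\Id ,
\label{map}
\end{equation}
acting on Hermitian matrices $0\le H\le\Id$ of order $N$. Their main statement,
the convergence of the level density to an invariant measure of $f_a$, concerns
$B=\sqrt a\,\Id$. For matrices $B$ associated with directed graphs they observed
numerically a transfer of chaos between vertices. We know of no earlier
convergence theorem or proof of a chaos threshold for general $B$.

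The closest rigorous results concern the scalar map with a time-dependent
parameter. Kl\"unger proved attractivity for parameters in $[0,3]$, as reported
by Steinsaltz \cite{St}, and Barrientos and Malicet \cite{BM} recently obtained
global contraction and a spectral gap for random parameters bounded by a constant
below $3$. For a different model, with many randomly coupled logistic maps, Baron
and Galla \cite{BG} used mean-field theory and simulations to find that disorder
can remove the period doubling cascade.

In this work we extend the convergence of the level density to every matrix $B$
with $\|A\|\le3$. The matrix may be non-normal or singular and need not commute
with $H_0$. We then show that in each dimension $N\ge2$ chaos appears as soon as
this bound is relaxed, and that the maximal entropy grows linearly with the
excess. Both the threshold and its critical exponent are thus determined. The
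longer derivations are given in the appendices.

\section{Scalar logistic parameter}
\label{scalar}

For $B=\sqrt a\,\Id$ each eigenvalue of $H_t$ follows $f_a$. If $a\le3$, all
points of $(0,1)$ tend to $\max\{0,1-1/a\}$. If $3<a<1+\sqrt6$, there is an
attracting two-cycle. A continuous level density concentrated near one point of
the cycle then alternates between the two points and has no limit. In this range
Proposition 1 of \cite{PZ} has to be read with a time average, and $3$ is the
largest bound on $\|A\|$ under which convergence can hold for all ensembles. The
topological entropy of $f_a$ nevertheless vanishes up to $a_c=3.569\ldots$.

We write $\|\cdot\|$ for the operator norm and put
\begin{equation}
\cK=\{0\le H\le\Id\},\qquad \cK_a=\{0\le H\le\tfrac a4\Id\},\qquad
d(H,K)^2=\frac1N\Tr(H-K)^2 .
\end{equation}
If $\|A\|\le a$, then $f_B(\cK)\subset\cK_a$. For $H<\Id$ the range of $H$
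evolves linearly,
\begin{equation}
\ran f_B(H)=B\ran H .
\label{range}
\end{equation}
The topological entropy of $f_B$ on $\cK$ is denoted by $h(f_B)$.

\section{Matrix logistic map: a decreasing divergence}

Let $\|A\|\le a$ with $3\le a\le3.05$. Then $f_B(H)=Gf_a(H)G^\dagger$, where
$G=B/\sqrt a$ is a contraction. We look for a measure of separation which behaves
well under both steps.

For $x,y\in(0,a/4]$ we have $27xy<16$, and we set
\begin{equation}
\phi(x,y)=\frac{(x-y)^2}{xy\,(16-27xy)} ,
\end{equation}
with $\phi(0,0)=0$ and $\phi(x,0)=\phi(0,x)=\infty$ for $x>0$. Let
$H,K\in\cK_a$ have eigenvalues $x_i,y_j$ and orthonormal eigenvectors $u_i,v_j$.
The numbers $w_{ij}=|\langle u_i|v_j\rangle|^2/N$ sum to one, and
$d(H,K)^2=\sum w_{ij}(x_i-y_j)^2$. Define
\begin{equation}
D(H,K)=\sum_{i,j}w_{ij}\,\phi(x_i,y_j),
\end{equation}
with $0\cdot\infty=0$. This expression has the general form of the
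quasi-entropies of Petz \cite{Petz}, with a non-homogeneous kernel. It is finite
exactly when $\ran H=\ran K$. Since $s(16-27s)\le64/27$,
\begin{equation}
d(H,K)^2\le\tfrac{64}{27}\,D(H,K).
\label{dD}
\end{equation}

The step $H\mapsto f_a(H)$ preserves the eigenvectors, and hence the weights
$w_{ij}$. In Appendix \ref{app:ineq} we prove that
\begin{align}
\phi\bigl(f_3(x),f_3(y)\bigr)&\le\phi(x,y)-10^{-3}(x-y)^4, && 0<x,y\le3/4,
\label{sc1}\\
\phi\bigl(f_a(x),f_a(y)\bigr)&\le[1+c_0(a-3)]\,\phi(x,y), && 0<x,y\le a/4,
\label{sc2}
\end{align}
where $c_0$ is a universal constant.

For the second step we use a variational formula, a device familiar from the
work of Pusz and Woronowicz \cite{PW}:
\begin{equation}
N D(H,K)=\sup_Z\Bigl\{2\operatorname{Re}\Tr Z^\dagger(H-K)
-16\Tr Z^\dagger HZK+27\Tr Z^\dagger H^2ZK^2\Bigr\}.
\label{var}
\end{equation}
Here $Z$ runs over all complex matrices, and the formula follows by maximizing
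over each entry $\langle u_i|Z|v_j\rangle$ separately. Replace $H,K$ by
$GHG^\dagger,GKG^\dagger$. The first two terms become the original terms
evaluated at $G^\dagger ZG$. The third term is at most the original one evaluated
at $G^\dagger ZG$, because $(GHG^\dagger)^2\le GH^2G^\dagger$, likewise for $K$,
and $\Tr Z^\dagger PZQ$ increases in each of $P,Q\ge0$. Therefore
\begin{equation}
D(GHG^\dagger,GKG^\dagger)\le D(H,K).
\end{equation}
Combining the two steps, and using $\sum w_{ij}(x_i-y_j)^4\ge d(H,K)^4$, we have
proved the following.

\begin{proposition}\label{prop:div}
Let $\|A\|\le a$ with $3\le a\le3.05$, and let $H,K\in\cK_a$ have the same range.
Then
\begin{equation}
D\bigl(f_B(H),f_B(K)\bigr)\le[1+c_0(a-3)]\,D(H,K).
\label{grow}
\end{equation}
For $a=3$ one has the stronger bound
\begin{equation}
D\bigl(f_B(H),f_B(K)\bigr)\le D(H,K)-10^{-3}\,d(H,K)^4 .
\label{decay}
\end{equation}
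\end{proposition}

Summing (\ref{decay}) shows that two trajectories in $\cK_3$ with equal initial
ranges satisfy
\begin{equation}
d(H_t,K_t)\to0 .
\label{sync}
\end{equation}
Since $D$ does not involve $B$, this remains true if $B$ changes arbitrarily from
step to step, subject to $\|B\|^2\le3$. It is a matrix counterpart of the scalar
attractivity theorem mentioned above.

\section{Matrix logistic map: convergence of the level density}

Assume $\|A\|\le3$ and $0<H_0<\Id$. Let $\beta_1,\dots,\beta_N$ be the
eigenvalues of $B$, and let $E$ be the sum of its generalized eigenspaces with
$|\beta_i|>1$.

By (\ref{range}), $\ran H_t=\ran B^t$, which is constant for $t\ge N$. Applying
(\ref{sync}) with $K_t=H_{t+1}$ shows that every limit point $F$ of the
trajectory is a fixed point. We claim that $\ran F=E$.

The space $V=\ran F$ is invariant under $B$. Writing $B_V$ for the restriction,
we have on $V$
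\begin{equation}
F=B_VF(\Id-F)B_V^\dagger .
\label{fix}
\end{equation}
If $B_V^\dagger z=\bar\beta z$ with $0\ne z\in V$, then
$\langle z|F|z\rangle=|\beta|^2(\langle z|F|z\rangle-\|Fz\|^2)$, which forces
$|\beta|>1$. Hence $V\subset E$.

For the opposite inclusion take $z\in E\subset\ran H_t$ and put
\[
q_t(z)=\min\{c\ge0:\ |z\rangle\langle z|\le cH_t\}=\langle z|H_t^{-1}|z\rangle ,
\]
where the inverse is taken on the range. For $0<x\le3/4$ we have
$1/[x(1-x)]\le1/x+4$. Thus $q_{t+1}(Bz)\le q_t(z)+4\|z\|^2$ for $t\ge1$, and
\begin{equation}
q_t(z)\le q_1(B_E^{1-t}z)+4\sum_{k\ge1}\|B_E^{-k}z\|^2 .
\end{equation}
The right side is bounded in $t$, since $B_E^{-1}$ has spectral radius below one.
So $|z\rangle\langle z|\le cF$ for a finite $c$, and the claim follows.

By (\ref{sync}), two fixed points with the same range coincide. All the
trajectories considered therefore converge to one matrix $H_*$. Taking
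determinants in (\ref{fix}) gives $\det(\Id-H_*)=|\det B_E|^{-2}$.

To obtain a rate, suppose that
\begin{equation}
A\ge\alpha\Id,\quad \alpha>1,\qquad
\eta\Id\le H_0\le(1-\eta)\Id,\qquad 0<\eta\le\min\{\tfrac14,1-\tfrac1\alpha\}.
\label{hyp}
\end{equation}
Since $\alpha\eta(1-\eta)\ge\eta$, the spectra of $H_t$ for $t\ge1$, and of
$H_*$, lie in $[\eta,3/4]$. For $s\in[\eta^2,9/16]$ the concave function
$s(16-27s)$ is at least $7\eta^2$, as one checks at the endpoints. Hence
$D_t=D(H_t,H_*)$ satisfies $7\eta^2D_t\le d(H_t,H_*)^2$, and (\ref{decay}) gives
$D_{t+1}\le D_t-cD_t^2$ with $c=49\eta^4/1000$. It follows that $D_1\le1/c$ and
$1/D_{t+1}\ge1/D_t+c$, so $D_t\le1/(ct)$. Together with (\ref{dD}) this proves
our first main result.

\begin{proposition}\label{prop:conv}
Let $B$ be any complex matrix with $\|BB^\dagger\|\le3$. The map (\ref{map}) has
exactly one fixed point $H_*\in\cK$ with range $E$, and $H_t\to H_*$ whenever
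$0<H_0<\Id$. Moreover,
\begin{equation}
\operatorname{rank}H_*=\#\{i:|\beta_i|>1\},\qquad
\det(\Id-H_*)=\prod_{|\beta_i|>1}|\beta_i|^{-2}.
\label{sum}
\end{equation}
Under assumption (\ref{hyp}), in every dimension $N$,
\begin{equation}
d(H_t,H_*)\le\frac{7}{\eta^2\sqrt t},\qquad t\ge1 .
\label{rate}
\end{equation}
\end{proposition}

Consider an ensemble in $\cK$ whose mean level density has no atoms at $0$ and
$1$. Then $0<H_0<\Id$ almost surely, so the level density converges weakly to
that of $H_*$. No continuity of the initial density is needed. By the
Hoffman--Wielandt inequality, (\ref{rate}) also bounds the quadratic Wasserstein
distance between the two densities. The power $t^{-1/2}$ is attained already by
the scalar map at $a=3$. Equation (\ref{sum}) is the matrix form of the relation
$1-x_*=1/a$.

\section{Matrix logistic map: onset of chaos}

At $B=\sqrt3\,\Id$ the derivative of $f_B$ at the fixed point $\frac23\Id$ is
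minus the identity, so all $N^2$ directions lose stability together. To resolve
this bifurcation put
\begin{equation}
B=\sqrt3\,(\Id+\epsilon^2C),\qquad H=\tfrac13(2\Id+Y),\qquad S=C+C^\dagger .
\label{Beps}
\end{equation}
For $Y=O(\epsilon)$ the first and second iterates are
\begin{align*}
Y'&=-Y-Y^2+\epsilon^2(2S-CY-YC^\dagger)+O(\epsilon^4),\\
Y''&=Y+2\epsilon^2(CY+YC^\dagger+SY+YS)-2Y^3+O(\epsilon^4).
\end{align*}
With $Y=\epsilon X$ and $L=2C+C^\dagger$ this becomes
\begin{equation}
X''=X+2\epsilon^2\bigl[LX+XL^\dagger-X^3+O(\epsilon)\bigr],
\label{euler}
\end{equation}
uniformly for bounded $X$ and $C$. Any $L$ can be obtained, by taking
$C=(2L-L^\dagger)/3$. Thus the second iterate approximates the flow of
\begin{equation}
\dot X=LX+XL^\dagger-X^3 .
\label{ode}
\end{equation}

In Appendix \ref{app:triple} we find a $2\times2$ matrix $L$ for which
(\ref{ode}) has an equilibrium with a nondegenerate triple zero eigenvalue.
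Ib\'a\~nez and Rodr\'iguez \cite{IR} showed that such singularities generate
chaos in flows, and this route was used for diffusively coupled differential
equations in \cite{DIR,NPQT}. Following the same idea, in Appendix
\ref{app:horse} we rescale (\ref{ode}) to the Michelson equation. That equation
has a horseshoe by a computer-assisted theorem of Wilczak \cite{Wil}. We then
carry the horseshoe over to the discrete map, with the following outcome.

\begin{proposition}\label{prop:chaos}
Let $N=2$. There are a nonempty open set $\mathcal U$ of complex matrices and
constants $\epsilon_0,\theta_0,T_0>0$ with the following property. For
$C\in\mathcal U$, $0<\epsilon\le\epsilon_0$ and $B=\sqrt3(\Id+\epsilon^2C)$, the
map (\ref{map}) has trajectories $H^\omega_t$, labeled by all infinite binary
sequences $\omega$, such that
\begin{equation}
\max_{t\le nT_0/\epsilon^2}\bigl|\Tr H^\omega_t-\Tr H^{\omega'}_t\bigr|
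\ge\theta_0\epsilon
\end{equation}
whenever $\omega$ and $\omega'$ differ within the first $n$ symbols. In
particular, $h(f_B)\ge\epsilon^2\log2/T_0$.
\end{proposition}

The chaos is thus visible in the first moment of the level density.

Fix $C\in\mathcal U$ and a constant $c\ge\epsilon_0^{-2}$ such that
$\|A\|\le3+c\epsilon^2$ for $\epsilon\le\epsilon_0$. Given $a\in(3,4]$, take
$\epsilon^2=(a-3)/c$. In dimension $N$ use the direct sum of $\lfloor N/2\rfloor$
copies of $B$, with one further diagonal entry $\sqrt3$ if $N$ is odd. The
sequence $\omega$ can be chosen independently in each block, so the entropy is at
least $\lfloor N/2\rfloor(a-3)\log2/(cT_0)$. An upper bound of the same order in
$a-3$ is derived from (\ref{grow}) in Appendix \ref{app:entropy}. Together they
give our second main result.

\begin{proposition}\label{prop:entropy}
There are universal constants $c_1,c_2>0$ such that, for all $N\ge2$ and
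$3\le a\le4$,
\begin{equation}
c_1N(a-3)\ \le\ \sup_{\|BB^\dagger\|\le a}h(f_B)\ \le\ c_2N^2(a-3).
\label{main}
\end{equation}
In particular, $h(f_B)=0$ whenever $\|BB^\dagger\|\le3$, and in no dimension
$N\ge2$ can $3$ be replaced by a larger number.
\end{proposition}

\section{Logistic maps coupled along a graph}

In the graph model of \cite{PZ} one takes
$B=\operatorname{diag}(\sqrt{a_i})+\sqrt g\,\Gamma$, where $\Gamma$ is the
adjacency matrix of a directed graph and $g$ is the coupling strength. If
$\max_i\sqrt{a_i}+\sqrt g\,\|\Gamma\|\le\sqrt3$, the dynamics converges and has
zero entropy, whatever the size of the graph. For an acyclic graph the
eigenvalues of $B$ are $\sqrt{a_i}$, so the two quantities in (\ref{sum}) do not
depend on the coupling in this regime.

The chaotic examples also fit this picture. In a Schur basis the matrix $B$ of
Proposition \ref{prop:chaos} is triangular. It describes two vertices with
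complex weights joined by one weak directed edge.

Nonnegative weights suffice on six vertices. Write each entry of $C$ as
$r_0+r_1e^{2\pi i/3}+r_2e^{4\pi i/3}$ with $r_j\ge0$, and replace it by the
circulant matrix of order three with first row $(r_0,r_1,r_2)$. The resulting
nonnegative matrix acts as $C$ on an invariant plane, and Proposition
\ref{prop:chaos} applies to matrices $H$ supported on that plane. In both cases
all vertex parameters $|B_{ii}|^2$ equal $3+O(\epsilon^2)$. Arbitrarily weak
coupling can therefore create chaos in a graph which has no chaotic vertex.

\section{Concluding Remarks}

For a scalar parameter, the loss of convergence and the onset of chaos occur at
different values, $3$ and $3.569\ldots$. For matrix parameters of any order
$N\ge2$ both thresholds equal $\|A\|=3$. Up to this value the level density has a
limit determined by $B$ alone, and beyond it the maximal entropy grows linearly.

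The chaos established here is topological. We have not shown that the chaotic
trajectories attract a set of positive volume, and the description of physical
measures for non-scalar $B$ with $\|A\|>3$ remains open. So does the true power
of $N$ in (\ref{main}).

\appendix

\section{The scalar inequalities}
\label{app:ineq}

Let $x,y\in[0,3/4]$ and put $s=xy$ and $r=(1-x)(1-y)$, so that $r-s=1-x-y$. We
first show that
\begin{equation}
\Psi:=r(16-243sr)-(r-s)^2(16-27s)\ \ge\ \frac{(x-y)^2}{216}.
\label{Psi}
\end{equation}
For fixed $s$, the function $\Psi$ is concave in $r$. The variable $r$ lies
between $r_-=\frac14-\frac s3$, attained when one of $x,y$ equals $3/4$, and
$r_+=(1-\sqrt s)^2$, attained when $x=y$.

At $r_+$ write $x=y=(1+e)/3$ with $-1\le e\le5/4$. Expansion gives
\[
3\Psi=(1+e)(1-e)^2\,(1-e+5e^2-e^3)\ge0 ,
\]
since the last factor is at least $1-e+3e^2>0$.

At $r_-$ write $y=3/4$ and $x=(2-e)/3$ with $-1/4\le e\le2$. Then
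\[
576\,\Psi=32-236e+920e^2-189e^3\ge32-236e+542e^2\ge6 ,
\]
because $236^2<4\cdot26\cdot542$. Hence $\Psi\ge1/96$ at this endpoint.

Now $r_+-r_-=\frac43(\frac34-\sqrt s)^2\le\frac34$, and
$r_+-r=(\sqrt x-\sqrt y)^2\ge(x-y)^2/3$. Concavity gives
$\Psi\ge\frac43\cdot\frac1{96}(r_+-r)$, which proves (\ref{Psi}).

We have $f_a(x)-f_a(y)=a(x-y)(r-s)$ and $f_a(x)f_a(y)=a^2sr$. For $x,y>0$ this
yields
\[
\phi(x,y)-\phi\bigl(f_3(x),f_3(y)\bigr)
=\frac{(x-y)^2\,\Psi}{sr\,(16-243sr)(16-27s)} .
\]
The denominator is positive and at most $16\cdot64/243$. As
$216\cdot1024/243<1000$, inequality (\ref{sc1}) follows.

For general $a$ we have $\phi(f_a(x),f_a(y))=m\,\phi(x,y)$, where
\[
m(a,x,y)=\frac{(r-s)^2(16-27s)}{r\,(16-27a^2sr)} .
\]
Since $sr\le1/16$, this function is smooth, and hence Lipschitz, on the compact
convex set $3\le a\le3.05$, $0\le x,y\le a/4$. By (\ref{Psi}), $m\le1$ on the
face $a=3$. Every point of the set lies within $O(a-3)$ of that face, which gives
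(\ref{sc2}).

\section{Upper bound for the entropy}
\label{app:entropy}

The map $H\mapsto H(\Id-H)$ does not increase $d$ on $\cK$, because
$|1-x_i-y_j|\le1$. Thus $f_B$ is $4$-Lipschitz on a set of dimension $N^2$, and
$h(f_B)\le N^2\log4$. This settles the range $a\ge3.05$.

Let $3\le a\le3.05$ and $e^{2\lambda}=1+c_0(a-3)$. By the variational principle
\cite{Wal}, it suffices to show that $h_\mu(f_B)\le N^2\lambda$ for every
invariant probability measure $\mu$.

Such a measure is carried by matrices in $\cK_a$ whose range lies in $\ran B^N$,
and $B$ is invertible on that space. By (\ref{range}), $H\mapsto V=\ran H$ is a
measurable factor map to the action of $B$ on subspaces of $\ran B^N$. In
Pl\"ucker coordinates this action is projective linear, so it has zero entropy
\cite{Gro}.

Disintegrate $\mu=\int\mu_V\,d\bar\mu(V)$ and fix an integer $m\ge1$. The
Abramov--Rokhlin formula \cite{LW} states that entropy is the sum of the entropy
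of a factor and the entropy relative to it. Here it gives
\begin{equation}
m\,h_\mu(f_B)=\sup_\xi\lim_{n\to\infty}\frac1n\int
\mathsf H(\mu_V,\xi^n)\,d\bar\mu(V),\qquad
\xi^n=\bigvee_{j=0}^{n-1}f_B^{-mj}\xi ,
\label{AR}
\end{equation}
where $\mathsf H$ is the Shannon entropy and $\xi$ runs over finite partitions.
As in Misiurewicz's proof of the variational principle \cite{Wal}, regularity of
$\mu$ allows us to assume that all cells of $\xi$ but one are compact. There is
then $\rho>0$ such that a set of diameter below $\rho$ meets at most two cells.

Fix $\eta>0$. Let $\Omega_V$ consist of the matrices in $\cK_a$ with range $V$
whose nonzero eigenvalues are at least $\eta$. On $\Omega_V$ the divergence $D$
is bounded by a multiple of $d^2$ depending only on $\eta$. By (\ref{grow}) and
(\ref{dD}),
\[
d\bigl(f_B^t(H),f_B^t(K)\bigr)\le c_\eta e^{\lambda t}d(H,K),
\qquad H,K\in\Omega_V .
\]
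Hence $\Omega_V$ can be cut into at most $c\,e^{N^2\lambda mn}$ pieces whose
first $mn$ images have diameter below $\rho$, with $c\ge1$ independent of $V$ and
$n$. Each piece meets at most $2^n$ cells of $\xi^n$. Conditioning on whether
$H\in\Omega_V$, we get
\[
\mathsf H(\mu_V,\xi^n)\le\log(2c)+n(N^2\lambda m+\log2)
+n\,[1-\mu_V(\Omega_V)]\log|\xi| .
\]
Integrate over $V$, divide by $n$, and let first $n\to\infty$ and then
$\eta\to0$. Equation (\ref{AR}) gives $m\,h_\mu(f_B)\le N^2\lambda m+\log2$.
Letting $m\to\infty$, we obtain
$h_\mu(f_B)\le N^2\lambda\le\frac12c_0N^2(a-3)$.

\section{$N=2$: an equilibrium with a triple zero eigenvalue}
\label{app:triple}

\subsection{Linear part}

Take parameters $p>1$ and $b,w>0$. Define $x>y>0$ by $x^2+y^2=p$ and $2xy=1$, and
put
\[
q=x^2-y^2=\sqrt{p^2-1},\qquad \gamma=\tfrac12(p-1),\qquad
P=\operatorname{diag}(x,y).
\]
With the Pauli matrices $\sigma_j$, let
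\[
M=\tfrac12(P^2+b\sigma_1-iw\sigma_3),\qquad L=P^{1/2}MP^{-1/2},\qquad
X=P^{1/2}WP^{1/2}.
\]
Equation (\ref{ode}) becomes $\dot W=MW+WM^\dagger-WPWPW$, which has the
equilibrium $W=\sigma_3$. For $W=\sigma_3+\xi$ we find
$\dot\xi=J\xi+Q(\xi)+O(\|\xi\|^3)$, where, with $X_*=P\sigma_3$,
\begin{align*}
J\xi&=-\tfrac12\{P^2,\xi\}-X_*\xi X_*+\tfrac b2\{\sigma_1,\xi\}
-\tfrac{iw}2[\sigma_3,\xi],\\
Q(\xi)&=-\{X_*,\xi P\xi\}-\xi P^2\sigma_3\xi .
\end{align*}
In the basis $(\sigma_3,\Id,\sigma_1,\sigma_2)$,
\begin{equation}
J=\begin{pmatrix}-p&-q&0&0\\-q&-p&b&0\\0&b&-\gamma&-w\\0&0&w&-\gamma\end{pmatrix}.
\end{equation}
Put $\nu=\gamma^2+w^2$. The characteristic polynomial is
\[
(\lambda^2+2p\lambda+1)(\lambda^2+2\gamma\lambda+\nu)
-b^2(\lambda+p)(\lambda+\gamma)
=\lambda^4+2(p+\gamma)\lambda^3+e_2\lambda^2+e_1\lambda+e_0 ,
\]
with
\[
e_0=\nu-b^2p\gamma,\qquad e_1=2p\nu+2\gamma-b^2(p+\gamma),\qquad
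e_2=\nu+4p\gamma+1-b^2 .
\]
For $p\gamma<1$ the equations $e_0=e_2=0$ form a nonsingular linear system for
$(\nu,b^2)$, with solution
\begin{equation}
b^2=\frac{1+4p\gamma}{1-p\gamma},\qquad \nu=p\gamma\,b^2 .
\label{bnu}
\end{equation}
Substitution gives
\begin{equation}
2(1-p\gamma)\,e_1=(p+1)(\chi^2+\chi-1),\qquad \chi=2p^2-3p .
\end{equation}
The right side has a simple zero $p_*\in(1.6,1.7)$, at which
$\chi=(\sqrt5-1)/2$. There $p\gamma<0.6$, so $b^2>1$ and
$\nu>p\gamma>2\gamma^2$. Thus $w$ is real and $w>\gamma$.

At these critical parameters $J$ has a triple zero eigenvalue and one negative
eigenvalue. The zero eigenvalue forms a single Jordan block, since $J$ is
tridiagonal with nonzero entries next to the diagonal. Because the linear system
is nonsingular and $p_*$ is simple, the map $(p,b,w)\mapsto(e_0,e_1,e_2)$ is a
local diffeomorphism.

Near the critical parameters the characteristic polynomial factors smoothly as
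$(\lambda+\Lambda)(\lambda^3+k_2\lambda^2+k_1\lambda+k_0)$ with $\Lambda>0$. We
have $e_0=\Lambda k_0$, $e_1=\Lambda k_1+k_0$ and $e_2=\Lambda k_2+k_1$. Hence
$(k_0,k_1,k_2)$ are local coordinates on the parameter space too, and they can be
given arbitrary small values.

\subsection{Quadratic part}

At the critical parameters the right and left null vectors of $J$ are
\[
v=(-q/p,\,1,\,v_1,\,v_2),\qquad \ell=(-q/p,\,1,\,v_1,\,-v_2),\qquad
v_1=\frac1{pb},\quad v_2=\frac w\gamma v_1 .
\]
As a matrix, $v$ has diagonal entries $d_1=2y^2/p$ and $d_2=2x^2/p$, and upper
entry $z=v_1-iv_2$. By (\ref{bnu}), $|z|^2=1/(p\gamma)$. Using
$x^2d_1=y^2d_2=1/(2p)$, we find the entries of $Q(v)$:
\[
Q_{11}=-3x^2d_1^2-(1-y^2)|z|^2,\qquad
Q_{22}=3y^2d_2^2+(1-x^2)|z|^2,\qquad Q_{12}=-\frac qp\,z .
\]
Then $d_1Q_{11}+d_2Q_{22}=6q/p^2-4q/p^2$, and since $w>\gamma$,
\begin{equation}
\ell\bigl(Q(v)\bigr)=\tfrac12(d_1Q_{11}+d_2Q_{22})+\frac qp(v_2^2-v_1^2)
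=\frac qp\Bigl(\frac1p+v_2^2-v_1^2\Bigr)>0 .
\label{nondeg}
\end{equation}
The derivative of $\Tr X$ along $v$ is also nonzero:
\begin{equation}
\Tr(Pv)=(x+y)/p .
\label{trv}
\end{equation}

We now choose linear coordinates $\zeta_1,\dots,\zeta_4$ for $\xi$, depending
smoothly on the parameters. Let $\zeta_4$ be a left eigenvector of $J$ for
$-\Lambda$. Let $\zeta_1$ vanish on the corresponding right eigenvector, with
$\zeta_1(v)=1$ at the critical parameters, and put $\zeta_2=\zeta_1J$ and
$\zeta_3=\zeta_1J^2$. These functionals are independent because there is a single
Jordan block. By the Cayley--Hamilton theorem, (\ref{ode}) takes the form
\begin{equation}
\begin{split}
\dot\zeta_1&=\zeta_2+O(|\zeta|^2),\qquad
\dot\zeta_2=\zeta_3+O(|\zeta|^2),\qquad
\dot\zeta_4=-\Lambda\zeta_4+O(|\zeta|^2),\\
\dot\zeta_3&=-k_0\zeta_1-k_1\zeta_2-k_2\zeta_3+\kappa\zeta_1^2
+O\bigl(|\zeta|\,|(\zeta_2,\zeta_3,\zeta_4)|+|\zeta|^3\bigr).
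\end{split}
\label{normal}
\end{equation}
At the critical parameters $v$ has coordinates $(1,0,0,0)$, and $\zeta_3$ is a
nonzero multiple of $\ell$. By (\ref{nondeg}), $\kappa$ is bounded away from zero
nearby.

\section{Horseshoes and the proof of Proposition \ref{prop:chaos}}
\label{app:horse}

\subsection{The Michelson equation}

Wilczak \cite{Wil} proved that there are values $c>0$ for which the equation
$\dddot z+\dot z+z^2/2=c^2$ has orbits homoclinic to its equilibria
$z=\pm\sqrt2c$. Fix such a value and put $k=\sqrt2c$. The substitution
$z=k-2u_1$ gives
\begin{equation}
\dot u=\mathcal V(u):=(u_2,\ u_3,\ -ku_1-u_2+u_1^2),
\label{mich}
\end{equation}
whose flow we denote by $\varphi_t$. The origin has one real eigenvalue
$\lambda_0\ne0$ and a complex pair with real part $-\lambda_0/2$. Shilnikov's
theorem states that a homoclinic orbit to a saddle-focus implies a hyperbolic
horseshoe if the real eigenvalue exceeds the real part of the pair in modulus
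\cite{Sh,GH}. So (\ref{mich}) has a hyperbolic periodic orbit with a transverse
homoclinic orbit.

The Smale--Birkhoff construction \cite{GH}, applied to a high iterate of the
Poincar\'e map, now provides a local section with coordinates $(s_1,s_2)$ and two
disjoint compact strips $R_0,R_1$ in the square $R=[-1,1]^2$. Near the strips
there is a smooth flight time $\tau>0$ such that
$\Pi(u)=\varphi_{\tau(u)}(u)$ lies in the section, and
\begin{itemize}
\item[(i)] $\Pi(R_i)\subset[-2,2]\times[-\frac12,\frac12]$;
\item[(ii)] every path in $R$ joining the sides $s_1=\pm1$ contains, for each
$i$, a subpath in $R_i$ whose image under $\Pi$ joins the lines $s_1=\pm2$.
\end{itemize}
Add the flow time $s_0$ as a third coordinate, for $|s_0|<3\rho$ with $\rho$
small. Extend $\tau$ to this flow box as $\tau(s_1,s_2)-s_0$. It remains
positive, and $\Pi$ does not depend on $s_0$.

Let $T\ge1$ bound $\tau$ on the sets $[-\rho,\rho]\times R_i$. Let $\mathcal B$
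be a ball containing the unit neighborhood of the flow box and of all flights from
these sets. Let $\Delta$ be the arc $s_0=s_2=0$, $|s_1|\le1$.

\subsection{Approximate solutions}

Call a piecewise smooth curve $u:[0,\infty)\to\mathbb R^3$ a
{\sl $\theta$-solution} if $|\dot u-\mathcal V(u)|\le\theta$ until it first leaves
$\mathcal B$. The first half of the following proof is the usual path-stretching
argument for topological horseshoes \cite{KY}.

\begin{lemma}\label{lem}
The following holds for all small $\theta>0$. Suppose that a $\theta$-solution
starts from each point of $\Delta$, and that these curves are jointly continuous
in the initial point and in time. Then one can select among them curves
$u^\omega$, labeled by binary sequences, which never leave $\mathcal B$ and
satisfy
\[
\max_{t\le nT}|u_1^\omega(t)-u_1^{\omega'}(t)|>\theta
\]
whenever $\omega$ and $\omega'$ differ within the first $n$ symbols.
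\end{lemma}

\begin{proof}
Given $\omega=(\omega_0,\omega_1,\dots)$, we construct nested closed arcs
$\Delta_j\subset\Delta$ and continuous times $t_j$ on them. As the initial point
runs over $\Delta_j$, the point $u(t_j)$ will trace a path in
$[-\rho,\rho]\times R$ joining $s_1=\pm1$. Start with $\Delta_0=\Delta$ and
$t_0=0$.

Restrict to the subarc given by (ii) for $i=\omega_j$, and set
\begin{equation}
t_{j+1}=t_j+\tau\bigl(u(t_j)\bigr).
\label{times}
\end{equation}
By Gronwall's inequality the curves stay in $\mathcal B$ up to $t_{j+1}$, and
$u(t_{j+1})=\Pi(u(t_j))+O(\theta)$ uniformly in $j$. For small $\theta$, (i) and
(ii) show that the new path has $|s_0|\le\rho$ and $|s_2|\le1$, and that it joins
$s_1<-1$ to $s_1>1$. A further subarc gives $\Delta_{j+1}$. Let $u^\omega$ start
at a point of $\bigcap_j\Delta_j$. Then
$u^\omega(t_j)\in[-\rho,\rho]\times R_{\omega_j}$, with $t_j\le jT$ and
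$t_j\to\infty$.

Now let $u,u'$ be two selected curves, with labels $\omega,\omega'$ and times
$t_j,t_j'$. Suppose that $g=u-u'$ satisfies $|g_1|\le\theta$ on $[0,nT]$. The
function $g$ is uniformly Lipschitz, with $\dot g_1=g_2+O(\theta)$ and
$\dot g_2=g_3+O(\theta)$. Averaging the first relation over intervals of length
$\theta^{1/2}$ gives $g_2=O(\theta^{1/2})$. Averaging the second over intervals
of length $\theta^{1/4}$ gives $g_3=O(\theta^{1/4})$.

Assume that $j<n$ and $|t_j'-t_j|\le\rho$, which is true for $j=0$. Then
\[
u'(t_j')=\varphi_{t_j'-t_j}\bigl(u(t_j)\bigr)+O(\theta^{1/4}).
\]
The strips are a positive distance apart, so $\omega_j=\omega_j'$. By the way
$\tau$ was extended,
\[
\tau\bigl(u'(t_j')\bigr)=\tau\bigl(u(t_j)\bigr)-(t_j'-t_j)+O(\theta^{1/4}).
\]
Hence (\ref{times}) gives $t_{j+1}'-t_{j+1}=O(\theta^{1/4})$, with a constant
independent of $j$ and $n$. For small $\theta$ this is at most $\rho$ in modulus.
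By induction the first $n$ symbols agree.
\end{proof}

\subsection{Return to the matrix map}

Fix $\theta$ as in Lemma \ref{lem}. For small $\delta>0$ choose the parameters of
Appendix \ref{app:triple} so that
\[
(k_0,k_1,k_2)=(k\delta^3,\delta^2,0),
\]
and call the corresponding matrix $L_\delta$. Let $\mathcal U$ be the set of all
$C$ with $\|2C+C^\dagger-L_\delta\|<\delta^7$, and let $\epsilon_0=\delta^7$.

Take $C\in\mathcal U$ and $\epsilon\le\epsilon_0$. For a trajectory of
(\ref{map}) write $H_{2j}=\frac13(2\Id+\epsilon X_j)$. Let $X(t)$ be the
piecewise linear curve with $X(2\epsilon^2j)=X_j$. By (\ref{euler}), as long as
this curve stays in a fixed bounded set, it satisfies (\ref{ode}) with
$L=L_\delta$ up to an error $O(\delta^7)$. So it satisfies (\ref{normal}) up to
an error of the same order.

Rescale the coordinates and the time by
\[
\zeta=\kappa^{-1}(\delta^3u_1,\ \delta^4u_2,\ \delta^5u_3,\ \delta^4u_4),
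\qquad \tilde t=\delta t .
\]
While $u=(u_1,u_2,u_3)\in\mathcal B$ and $|u_4|\le1$, we obtain
\begin{equation}
\frac{du}{d\tilde t}=\mathcal V(u)+O(\delta),\qquad
\delta\,\frac{du_4}{d\tilde t}=-\Lambda u_4+O(\delta^2),
\end{equation}
with constants independent of $\delta$, $\epsilon$ and $C$.

Start with $u\in\Delta$ and $u_4=0$. The corresponding matrices $H_0$ are close
to $\frac23\Id$ and so lie in $\cK$. For small $\delta$ the second equation
prevents $|u_4|$ from reaching $1$ while $u\in\mathcal B$. The first equation
then shows that the curves $u$ are $\theta$-solutions. They are jointly
continuous, so Lemma \ref{lem} selects trajectories $H_t^\omega$.

By (\ref{trv}), along these trajectories
\[
\Tr X=\Tr X_*+b_\delta\,\delta^3\,[u_1+O(\delta)],
\]
where $b_\delta$ is bounded away from zero. Fix $\delta$ small enough for all the
preceding estimates, and so that the last error term is below $\theta/4$.

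If $\omega$ and $\omega'$ differ within the first $n$ symbols, the two values of
$\Tr X$ differ by at least $|b_\delta|\delta^3\theta/2$ at some time
$\tilde t\le nT$. Since the curves are piecewise linear, the same bound holds at
an adjacent node. That node corresponds to at most $nT/(\delta\epsilon^2)+2$
iterations of (\ref{map}). Finally, $\Tr H=(4+\epsilon\Tr X)/3$. This proves
Proposition \ref{prop:chaos}, with $\theta_0=|b_\delta|\delta^3\theta/6$ and
$T_0=T/\delta+2$.

\end{document}
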